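\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\df}[1]{\textsl{#1}}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The approximate subdivision conjecture for gonality is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct graphs of bounded valence and arbitrarily large genus $g$ for
  which every regular subdivision of order at most $\exp(c\sqrt{g\log g})$ has
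  gonality at least $cg$ more than that of the associated metric graph. Here
  $c>0$ is an absolute constant. Thus Baker's subdivision conjecture cannot be
  repaired by allowing both a small relative error and a further subdivision
  of bounded, or even polynomial, order.
\end{abstract}

\maketitle

A finite graph $G$ carries two theories of divisors. In the discrete one,
divisors are supported on the vertices of $G$. In the metric one, they may lie
anywhere on the metric graph $\Gamma(G)$ obtained by giving all edges length
$1$. Between the two are the regular subdivisions $\sigma_k(G)$, in which each
edge is replaced by a path of $k$ edges. Existence theorems from algebraic
geometry specialize to the metric theory, so it matters how much is lost in
returning to the discrete one. In this paper we study this loss for the
gonality, i.e.\ the smallest degree of a divisor of positive rank.

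Baker proved that $\gon\Gamma(G)\le(g+3)/2$ for a graph of genus $g$, and
conjectured the same bound for $\gon G$ (\cite{B} theorem 3.12 and conjecture
3.10). This would follow from his subdivision conjecture (\cite{B} conjecture
3.14), which predicts that $\gon\sigma_k(G)=\gon\Gamma(G)$ for all $k$. Van
Dobben de Bruyn, Smit and van der Wegen disproved the subdivision conjecture by
finding graphs of gonality $6n$ and metric gonality $5n$ \cite{DSW}. In these
examples, however, the defect disappears on $\sigma_2(G)$. In the positive
direction, Christ and Ma showed that Baker's bound holds on $\sigma_k(G)$ for
some $k$ that is bounded in terms of $g$ \cite{CM}.

This leaves open an approximate form of the subdivision conjecture: is there
for every $\varepsilon>0$ an integer $k$ such that
  \[ \gon\sigma_k(G)\le\gon\Gamma(G)+\varepsilon g \]
for all graphs $G$? A positive answer would give Baker's gonality conjecture up
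to a factor arbitrarily close to $1$, on a regular subdivision whose order does
not depend on the graph. We show that the answer is negative, even if $k$ may
depend on $G$ and grow like a power of $g$. More precisely, there are a constant
$c>0$ and graphs of bounded valence and arbitrarily large genus with
  \[ \gon\sigma_k(G)\ge\gon\Gamma(G)+cg
     \qquad\text{for all $k\le\exp\big(c\sqrt{g\log g}\,\big)$.} \]
Some such restriction on $k$ is necessary, since the two gonalities always agree
for some $k\le\exp(O(g\log g))$. Our result does not decide the gonality
conjecture itself: the graphs that we construct have gonality far below $g/2$.

The idea of the construction is to turn divisors into metrics. Our graphs
consist of highly connected blocks, joined by paths and triangles. The functions
in a linear system of small degree are constant on almost all blocks, and the
range of the difference of their values on two blocks defines a distance
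between these blocks. A path and a triangle that together carry only three
points of the divisor force one block to lie metrically between two others. On
$\Gamma(G)$ any arrangement of the blocks in a metric tree can be realized in
this way, whereas on $\sigma_k(G)$ all distances are multiples of $1/k$. Using
arithmetic progressions modulo a prime $q$ we find betweenness conditions that
hold in a tree, but of which a fixed proportion fails for every such distance
unless $q$ divides $k$.

Parallel edges were used to tie vertices together by Gijswijt, Smit and van der
Wegen in their proof that gonality is hard to compute \cite{GSW}, and cycles
that need two points of the divisor also drive the examples of \cite{DSW}. Since
we need the genus to be linear in the gonality, our edge multiplicities have to
be bounded. We therefore use an expander, obtain rigidity only for most blocks,
and need an arithmetic obstruction that tolerates errors. The one we use is in
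the spirit of the linearity test of Blum, Luby and Rubinfeld \cite{BLR}.

In section \ref{sec-gon} we collect the facts about divisors that we need. We
associate a graph to a system of betweenness conditions and estimate its
gonalities in section \ref{sec-graphs}. The systems are constructed in section
\ref{sec-sub}, and the main result is corollary \ref{main}.

\section{Discrete and metric gonality} \label{sec-gon}

We begin with our conventions and with the comparison between the discrete and
the metric theory.

\begin{definition}[Divisors and gonality] \label{def-gon}
  A \df{graph} is a finite connected multigraph without loops. Its \df{genus}
  is its first Betti number.
  \begin{enumerate}
  \item A \df{divisor} on a graph $G$ is a formal $\ZZ$-linear combination of
    its vertices. For $f:V(G)\to\ZZ$ let $\Delta f$ be the divisor with
      \[ \Delta f(v)=\sum_{\text{edges }vw}\big(f(v)-f(w)\big). \]
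  \item A \df{divisor} on a metric graph $\Gamma$ is a formal $\ZZ$-linear
    combination of its points. For a continuous piecewise linear function $f$
    on $\Gamma$ with integer slopes let $\Delta f(x)$ be minus the sum of the
    outgoing slopes of $f$ at $x$.
  \end{enumerate}
  In both cases $D$ and $D+\Delta f$ are called \df{equivalent}, and $R(D)$
  denotes the set of all $f$ with $D+\Delta f\ge0$. The divisor $D$ has
  \df{positive rank} if $R(D-x)\ne\emptyset$ for every vertex (resp.\ point)
  $x$. The \df{gonality} is the smallest degree of a divisor of positive rank.
  We refer to the points of an effective divisor, counted with multiplicity, as
  \df{chips}, and write $D(U)$ for the number of chips in a set $U$.
\end{definition}

The two meanings of $\Delta f$ agree if a function on $V(G)$ is extended
linearly along the edges of $\Gamma(G)$. We will use the following known
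results.

\begin{theorem} \label{known}
  \leavevmode
  \begin{enumerate}
  \item \label{known-a}
    A divisor on a graph $G$ has positive rank on $G$ if and only if it has
    positive rank on $\Gamma(G)$.
  \item \label{known-b}
    Let $\Gamma$ be the metric graph given by a graph with arbitrary positive
    edge lengths. If $R(D-v)\neq\emptyset$ for all vertices $v$ of this graph,
    then the divisor $D$ has positive rank on $\Gamma$.
  \end{enumerate}
\end{theorem}

Part \ref{known-a} is contained in \cite{HKN} theorem 1.3; its ``if'' direction
follows from an earlier result of Gathmann and Kerber (\cite{GK} lemma 2.3).
Part \ref{known-b} is due to Luo \cite{L}. As $\Gamma(\sigma_k(G))$ is a
rescaling of $\Gamma(G)$, we have $\gon\sigma_k(G)\ge\gon\Gamma(G)$ for all $k$.

Equality holds for some $k$ \cite{DSW}. To put our main result in context, we
make this quantitative by the rational polyhedron argument of \cite{GK}. The
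bound will not be used later.

\begin{proposition} \label{upper-k}
  If $d=\gon\Gamma(G)$, then $\gon\sigma_k(G)=d$ for some $k\le d^{d/2}$.
\end{proposition}

\begin{proof}
  Choose an effective divisor of degree $d$ and positive rank on $\Gamma(G)$.
  By moving pairs of chips apart we can assume that each edge has at most one
  chip in its interior. Let $S$ be the set of edges that have one, and let
  $D^\circ$ be the part of the divisor on $V(G)$. Varying the positions of the
  interior chips gives divisors $D_a$ for $a\in[0,1]^S$. For an end $u$ of an
  edge $e\in S$ let $b_{e,u}(a)$ be $1$ minus the distance along $e$ from $u$ to
  its chip, and set $b_{e,u}=0$ for $e\notin S$.

  Let $f\in R(D_a)$. Along an edge $e=uw$ the slope of $f$ can increase only at
  an interior chip, and there by at most $1$. Hence minus the outgoing slope at
  $u$ is at most $\lfloor f(u)-f(w)+b_{e,u}(a)\rfloor$, where a chip of $e$ that
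  has reached $u$ is counted with this slope. For given $f(u)$ and $f(w)$ the
  bounds at the two ends are attained simultaneously: add to the convex function
  with one unit bend at the chip a concave function with at most two slopes,
  which are consecutive integers. So for $v\in V(G)$ we have
  $R(D_a-v)\ne\emptyset$ if and only if there is $f:V(G)\to\RR$ with
    \[ D^\circ(u)+\sum_{e=uw}\lfloor f(u)-f(w)+b_{e,u}(a)\rfloor\ge\delta_{u,v}
       \qquad\text{for all $u\in V(G)$}. \]
  For the original value of $a$ and each $v$ choose such a function, and call
  the integer parts in this sum $n_{v,e,u}$.

  For fixed $v$ the inequalities $f(u)-f(w)+b_{e,u}(a)\ge n_{v,e,u}$ have a
  solution $f$ if and only if the sum of the numbers $b_{e,u}(a)-n_{v,e,u}$
  along every directed cycle is non-negative. Taken over all $v$, these
  conditions define a non-empty polytope in $[0,1]^S$ by inequalities with
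  coefficients $0,\pm1$ and integer constant terms. By Cramer's rule and
  Hadamard's inequality the coordinates of a vertex $a$ of this polytope have a
  common denominator $k\le d^{d/2}$. By theorem \ref{known} the divisor $D_a$
  has positive rank on $\sigma_k(G)$.
\end{proof}

Our lower bounds rest on two elementary lemmas. The first one collects standard
properties of the sets $R(D)$. By an \df{arc} of a graph we mean a path whose
interior vertices have valence $2$. We write $P^\circ$ for the set of interior
vertices of an arc $P$. The \df{increments} of a function $f$ along
$P=(x_0,\dots,x_\lambda)$ are the numbers $f(x_j)-f(x_{j-1})$.

\begin{lemma} \label{legal}
  Let $D$ be an effective divisor on a graph, and let $f,f'\in R(D)$.
  \begin{enumerate}
  \item \label{legal-a}
    We have $\min(f,f')\in R(D)$ and $\sum_v|\Delta f(v)|\le2\deg D$.
  \item \label{legal-b}
    For $t\in\ZZ$ the sum of $f(w)-f(v)$ over all edges $vw$ with
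    $f(v)<t\le f(w)$ is at most $\deg D$.
  \item \label{legal-c}
    No increment of $f$ along an arc $P$ exceeds the first one by more than
    $D(P^\circ)$. Any two increments differ by at most
    $\sum_{x\in P^\circ}|\Delta f(x)|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $f(v)\le f'(v)$ then $\Delta\min(f,f')(v)\ge\Delta f(v)$. Moreover,
  $\Delta f$ is a difference of two effective divisors of degree $\deg D$. This
  proves \ref{legal-a}. The sum in \ref{legal-b} equals
  $-\sum_{v\in U}\Delta f(v)\le D(U)$ for $U=\{f<t\}$. For \ref{legal-c} note
  that at an interior vertex $x$ the increment changes by
  $-\Delta f(x)\le D(x)$.
\end{proof}

For an effective divisor $D$ on a graph and two vertices $u,v$ we set
  \[ \omega_D(u,v)=\max_{f\in R(D)}\big(f(u)-f(v)\big)
                  -\min_{f\in R(D)}\big(f(u)-f(v)\big). \]
This is well-defined since $R(D)$ is finite up to additive constants.

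\begin{lemma} \label{pieces}
  Let $\lambda\ge1$ be an integer.
  \begin{enumerate}
  \item \label{pieces-a}
    If $x_i+\Delta f=x_j$ on the path $(x_0,\dots,x_\lambda)$, then
    $f(x_\lambda)-f(x_0)=j-i$.
  \item \label{pieces-b}
    Let $u,v,w$ divide a cycle of length $3\lambda$ into three equal parts, and
    let $D$ be an effective divisor of degree $2$ on the cycle. Then
      \[ \omega_D(u,v)+\omega_D(v,w)+\omega_D(u,w)\le2\lambda. \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Summation by parts gives $\sum_n n\,\Delta f(x_n)=f(x_\lambda)-f(x_0)$, which
  proves \ref{pieces-a}.

  For \ref{pieces-b} we work on the circle $\RR/3\lambda\ZZ$. Choose $\mu$ such
  that $2\mu$ is the sum of the two chips in this group, and set
  $z=\dist(\,\cdot\,,\mu)$. Every effective divisor equivalent to $D$ consists
  of the two points $\mu\pm t$ for some $t\in[0,3\lambda/2]$; let $t_0$ be the
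  value for $D$ itself. Since $\Delta\min(z,t)$ is the sum of these two points
  minus twice the point $\mu$, every $f\in R(D)$ equals
  $\min(z,t)-\min(z,t_0)$ up to a constant. It follows that
  $\omega_D(u,v)\le|z(u)-z(v)|$, and likewise for the other two pairs. The sum
  of these three bounds is twice the largest one, and each of them is at most
  $\lambda$ because $z$ is $1$-Lipschitz.
\end{proof}

\section{Graphs from betweenness conditions} \label{sec-graphs}

We now introduce the systems of conditions that our graphs will encode.

\begin{definition}[Systems] \label{def-system}
  A \df{system} consists of a finite set $B$, an element $o\in B$, and a family
  of $m\ge1$ \df{conditions} $(a,b,a';\ell)$, where $a,b,a'\in B$ are distinct,
  $a,a'\ne o$, and $\ell\in\{1,2,3\}$.
  \begin{enumerate}
  \item A pseudometric $\rho$ on $B$ \df{satisfies} this condition if
      \[ \rho(a,b)+\rho(b,a')=\rho(a,a')=\ell. \]
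  \item The system is \df{realized in a tree} if there is a map $\pi$ from $B$
    to a metric tree such that $\dist(\pi(\,\cdot\,),\pi(\,\cdot\,))$ satisfies
    all conditions.
  \item A condition is \df{grounded} if $b=o$. The system is \df{$s$-sparse} if
    at least half of the conditions are grounded, and every element of
    $B\setminus\{o\}$ occurs in at most $s$ conditions, at least one of which is
    grounded.
  \end{enumerate}
\end{definition}

\begin{example}
  The three conditions $(a_i,o,a_j;1)$ for $1\le i<j\le3$ are realized in a star
  with three legs of length $\frac12$. They force $\rho(o,a_i)=\frac12$, so no
  pseudometric with values in $\frac1k\ZZ$ satisfies all of them if $k$ is odd.
\end{example}

Recall that there are absolute constants $d_0$ and $\eta>0$ with the following
property (see e.g.\ \cite{HLW}): on every non-empty finite set there is a
connected graph of valence at most $d_0$ in which each set $U$ of at most half
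of the vertices is left by at least $\eta|U|$ edges. We call such a graph an
\df{expander}.

\begin{definition}[The graph of a system] \label{def-graph}
  Given an $s$-sparse system and an integer $M\ge1$ we construct a graph $G_M$
  as follows.
  \begin{enumerate}
  \item For each condition $(a,b,a';\ell)$ take a path of length $\ell$ whose
    ends are labeled $a$ and $a'$, and a cycle of length $3\ell$ with three
    equally spaced vertices labeled $a$, $b$ and $a'$. We call them the
    \df{segment} and the \df{triangle} of the condition. All segments and
    triangles are disjoint. The $5m$ labeled vertices are called \df{nodes}, and
    the $4m$ paths between them \df{light arcs}. The set $V_a$ of all nodes with
    label $a$ is the \df{block} of $a$.
  \item For each $a\ne o$ join any two nodes of $V_a$ by $M$ parallel edges.
    Choose an expander $X$ on $V_o$, and join any two nodes that are adjacent in
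    $X$ by $M$ parallel edges. All these edges are called \df{heavy arcs}.
  \end{enumerate}
  Two nodes are \df{neighbors} if they are the ends of a light or heavy arc. We
  use the same names on $\sigma_k(G_M)$, where each of these arcs has length
  between $k$ and $3k$.
\end{definition}

\begin{remark} \label{genus}
  Every node lies on at most two light arcs. For $a\neq o$ we have $|V_a|\le2s$,
  and some light arc joins $V_a$ to $V_o$. Hence $G_M$ is connected, and its
  valence is at most $2+M\max(d_0,2s)$. As it contains $m$ disjoint cycles, its
  genus satisfies $m\le g\le Cm$ for a constant $C$ that depends only on $s$ and
  $M$.
\end{remark}

\begin{proposition} \label{metric}
  If the system is realized in a tree, then $\gon\Gamma(G_M)\le3m$.
\end{proposition}

\begin{proof}
  Let $\pi:B\to T$ be a realization and fix $\tau_0\in T$. Consider a condition
  $(a,b,a';\ell)$, and identify the geodesic from $\pi(a)$ to $\pi(a')$ with
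  $[0,\ell]$. It contains $\pi(b)$, say at position $x$. For $\tau\in T$ let
  $t(\tau)\in[0,\ell]$ be the point of this geodesic closest to $\tau$.

  We define a function $z$ on the segment and the triangle of the condition. On
  the segment let $z$ be the distance from the node labeled $a$. Identify the
  triangle with $\RR/3\ell\ZZ$ so that the nodes labeled $a,b,a'$ are
  $0,\ell,-\ell$, put $\mu=(\ell-x)/2$, and let $z=\dist(\,\cdot\,,\mu)-\mu$
  there. Then $z$ takes the values $0,x,\ell$ at the nodes labeled $a,b,a'$,
  respectively.

  For $\tau\in T$ place one chip on the segment at $z=t(\tau)$, and two chips on
  the triangle at $\mu\pm(\mu+t(\tau))$. Doing this for all conditions gives an
  effective divisor $D_\tau$ of degree $3m$. For $t(\tau)=0,x,\ell$ the chips
  cover the nodes labeled $a,b,a'$, respectively. So for each $a\in B$ the
  divisor $D_{\pi(a)}$ contains all nodes of $V_a$.

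  By theorem \ref{known} \ref{known-b} it remains to show that $D_\tau$ is
  equivalent to $D_{\tau_0}$. On the block $V_a$ and its heavy arcs let $f$ be
  the constant
    \[ \tfrac12\big(\dist(\tau_0,\pi(a))-\dist(\tau,\pi(a))\big). \]
  The distance from $\tau$ to the point $y\in[0,\ell]$ of the geodesic above is
  $y-2\min(y,t(\tau))$ plus a term independent of $y$. Hence at the five nodes
  of a condition $f$ agrees with $\min(z,t(\tau))-\min(z,t(\tau_0))$ up to a
  common constant. We extend $f$ to the segment and the triangle by this
  formula. The resulting function is continuous, has integer slopes, and
  satisfies $\Delta f=D_\tau-D_{\tau_0}$.
\end{proof}

For the converse we have to show that the functions of a small linear system
are constant on most blocks. It is essential that the set of exceptions is the
same for all these functions, and that $M$ depends neither on $m$ nor on $k$.

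\begin{lemma}[Rigidity] \label{rigid}
  For all $s$ and $\delta>0$ there is an integer $M$ with the following
  property. Consider an $s$-sparse system with $m$ conditions, an integer
  $k\ge1$, and an effective divisor $D$ of degree at most $4m$ on
  $\sigma_k(G_M)$. Then there are nodes $v_a\in V_a$ for all $a\in B$, and a set
  of at least $(1-\delta)m$ conditions, such that for every node $v\in V_a$ of
  one of these conditions and every $f\in R(D)$ the function $f$ takes the value
  $f(v_a)$ at $v$ and at all neighbors of $v$ in $V_a$.
\end{lemma}

\begin{proof}
  Let $L$ be a large integer and $M=15L$. In this proof the constants in
  $O$-terms depend only on $s$. Put $N=|V_o|\ge m/2$ and $e=4m/(\eta M)$. For
  large $L$ we have $e<N/4$.

  \emph{Step 1: a smallest function.} Let $f\in R(D)$ and $t\in\ZZ$, and let $U$
  be the smaller of the sets $V_o\cap\{f<t\}$ and $V_o\cap\{f\ge t\}$. At least
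  $\eta M|U|$ heavy arcs join the two sets, and each of them contributes at
  least $1$ to the sum in lemma \ref{legal} \ref{legal-b}. Therefore
    \[ |U|\le e. \tag{1} \]
  Apply this to $t+1$, where $t$ is the largest integer with
  $|V_o\cap\{f<t\}|\le e$. We see that $f-t$ is negative at no more than $e$
  nodes of $V_o$, and positive at no more than $e$ of them. Let us call a
  function in $R(D)$ with these two properties \df{normalized}. Each element of
  $R(D)$ has exactly one normalized translate, so there are only finitely many
  normalized functions, and it suffices to prove the lemma for them.

  The minimum of two normalized functions lies in $R(D)$. It is positive at no
  more than $e$ nodes of $V_o$. It is negative at no more than $2e<N/2$ of them,
  and hence at no more than $e$ by (1). So it is normalized again. It follows
  that there is a normalized function $f_0$ with $f\ge f_0$ for all normalized
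  $f$.

  \emph{Step 2: most nodes are quiet.} Call a node $v$ \df{low} if $v\in V_o$
  and $f_0(v)<0$, or if $v\notin V_o$ and $f_0(v)<-Lk$. There are at most $e$
  low nodes in $V_o$. A block $V_a\ne V_o$ that contains a low node is of one of
  the following three kinds.
  \begin{itemize}
  \item It also contains a node that is not low. By lemma \ref{legal}
    \ref{legal-b} for $t=-Lk$ there are at most $4m/M$ such blocks.
  \item It is joined by a light arc to a low node of $V_o$. There are at most
    $2e$ such blocks.
  \item All its nodes are low, and a light arc $P$ leads from it to a node of
    $V_o$ that is not low. The mean increment of $f_0$ along $P$ is then at
    least $L/3$. Some edge of $P$ passes from $\{f_0<0\}$ to $\{f_0\ge0\}$, and
    by lemma \ref{legal} \ref{legal-c} its increment is at least
    $L/3-\sum_{x\in P^\circ}|\Delta f_0(x)|$. Summing over these blocks and
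    using lemma \ref{legal} \ref{legal-a} and \ref{legal-b}, we find that there
    are at most $(4m+8m)\cdot3/L$ of them.
  \end{itemize}
  Hence there are $O(m/L)$ low nodes.

  The \df{load} of a node $v$ is $D(v)+\sum_PD(P^\circ)$, where $P$ runs over
  the light and heavy arcs at $v$. The loads add up to at most $8m$. Call $v$
  \df{quiet} if its load is less than $L$ and neither $v$ nor any of its
  neighbors is low. Since every node has $O(1)$ distinct neighbors, all but
  $O(m/L)$ nodes are quiet.

  Let $v$ be quiet and $f\in R(D)$. For a light or heavy arc $P$ starting at $v$
  denote its length by $\lambda_P$ and its other end by $v_P$. The first
  increments of $f$ along these arcs add up to $-\Delta f(v)\le D(v)$. Along
  each arc some increment is at least the mean increment, rounded up. So lemma
  \ref{legal} \ref{legal-c} gives
    \[ \sum_P\left\lceil\frac{f(v_P)-f(v)}{\lambda_P}\right\rceil<L. \tag{2} \]

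  \emph{Step 3: the block $V_o$.} Consider the connected components of the
  subgraph of $X$ induced by the quiet nodes. All edges of $X$ that leave such a
  component end at nodes that are not quiet. As $X$ is an expander, the
  components with at most $N/2$ nodes therefore contain only $O(m/L)$ nodes in
  total. So for large $L$ there is a component $X_1$ that contains more than
  $N/2$ nodes, and in fact all but $O(m/L)$ nodes of $V_o$.

  Let $f$ be normalized, and let $v\in X_1$ with $f(v)=0$. Since $f\ge f_0$ and
  no neighbor of $v$ is low, each heavy arc contributes at least $0$ to (2), and
  each of the two light arcs at least $-L$. If $f$ were positive at a neighbor
  of $v$ in $V_o$, the sum would be at least $M-2L\ge L$. So $f$ vanishes at all
  these neighbors. Moreover, each light arc contributes less than $2L$, so that
  $f<6Lk$ at its other end.

  As $|X_1|>2e$, the function $f$ does vanish somewhere on $X_1$. By
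  connectedness we conclude that every normalized function vanishes on $X_1$ and
  at all its neighbors in $V_o$, and is less than $6Lk$ at all its other
  neighbors.

  \emph{Step 4: the other blocks.} Call a block $V_a\ne V_o$ \df{good} if all
  its nodes are quiet and one of them has a neighbor in $X_1$. All but $O(m/L)$
  blocks are good. Let $f$ be normalized, and let $v$ be a node of a good block
  $V_a$ at which $f|_{V_a}$ is minimal. Then $f(v)<6Lk$ by step 3, and
  $f\ge-Lk$ at all neighbors of $v$. So each light arc at $v$ contributes at
  least $-7L$ to (2), and each heavy arc at least $0$. If $f$ were not constant
  on $V_a$, the sum would be at least $M-14L=L$, a contradiction. Hence $f$ is
  constant on $V_a$.

  Now choose $v_o\in X_1$, and $v_a\in V_a$ arbitrarily for $a\ne o$. The
  assertion of the lemma holds for every condition all of whose nodes lie in
  $X_1$ or in good blocks. This excludes only $O(m/L)$ conditions, and thus at
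  most $\delta m$ if $L$ is large enough in terms of $s$ and $\delta$.
\end{proof}

\begin{proposition} \label{discrete}
  Let $M$ be as in lemma \ref{rigid}, and let $k\ge1$ and $0\le n\le m$. Assume
  that every pseudometric on $B$ with values in $\frac1k\ZZ$ violates at least
  $n$ conditions of a given $s$-sparse system. Then
    \[ \gon\sigma_k(G_M)\ge3m+n-4\delta m. \]
\end{proposition}

\begin{proof}
  Let $D$ be an effective divisor of positive rank on $\sigma_k(G_M)$. We may
  assume that $\deg D\le4m$. By moving pairs of chips apart we may also assume
  that each heavy arc has at most one chip in its interior. Apply lemma
  \ref{rigid}, and call the conditions that it provides \df{rigid}. The formula
    \[ \rho(a,b)=\tfrac1k\,\omega_D(v_a,v_b) \]
  defines a pseudometric on $B$ with values in $\frac1k\ZZ$.

  Let $K$ be the segment or the triangle of a rigid condition $(a,b,a';\ell)$,
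  and let $f\in R(D)$. A heavy arc that starts at a node of $K$ has the same
  value of $f$ at both ends. Its first increment is therefore non-negative:
  otherwise no increment would be positive by lemma \ref{legal} \ref{legal-c},
  and their sum would be negative. Writing $\Delta_K$ for the operator $\Delta$
  of the graph $K$, we obtain
    \[ D|_K+\Delta_K(f|_K)\ \ge\ (D+\Delta f)|_K\ \ge\ 0. \tag{3} \]
  Since $D$ has positive rank, for each node of $K$ there is an $f\in R(D)$ for
  which the left hand side contains this node. So the segment carries at least
  one chip of $D$. The triangle carries at least two, because distinct points of
  a cycle are not equivalent.

  Assume that they carry exactly one and two chips, respectively. By (3) the
  chip on the segment stays on it for all $f\in R(D)$, and it reaches both ends.
  Lemma \ref{pieces} \ref{pieces-a} then shows that $\rho(a,a')=\ell$. By (3)
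  and lemma \ref{pieces} \ref{pieces-b} we also have
    \[ \rho(a,b)+\rho(b,a')+\rho(a,a')\le2\ell. \]
  Together with the triangle inequality this means that $\rho$ satisfies the
  condition.

  Thus each rigid condition accounts for at least three chips, and for at least
  four if $\rho$ violates it. There are at least $(1-\delta)m$ rigid conditions,
  and at least $n-\delta m$ of them are violated. It follows that
  $\deg D\ge3(1-\delta)m+n-\delta m$.
\end{proof}

\section{Gonality of subdivisions} \label{sec-sub}

It remains to find sparse systems that are realized in a tree, but for which the
number $n$ in proposition \ref{discrete} is a fixed proportion of $m$ for all
small $k$. We obtain them from \df{progressions} modulo a prime $q$, by which we
mean triples $(i,l,j)$ of distinct elements of $\ZZ/q\ZZ$ with $i+j=2l$. We say
that such a progression \df{leaves} a set $A\subset\ZZ/q\ZZ$ if $l\in A$ and
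$i,j\notin A$.

\begin{lemma} \label{progressions}
  For every prime $q\ge11$ there is a family $F_q$ of at most $240q$
  progressions modulo $q$ such that
  \begin{enumerate}
  \item each residue occurs in at most $10^6$ of them;
  \item \label{progressions-b}
    each set of $\lfloor q/4\rfloor$ residues is left by at least $q$ of them.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose $240q$ triples $(l-d,l,l+d)$ independently, with $l$ and $d$ uniform
  in $\ZZ/q\ZZ$. Let $A$ be a set of $\lfloor q/4\rfloor\ge q/6$ residues. For
  each $l\in A$ at most $2|A|\le q/2$ values of $d$ have $l-d\in A$ or
  $l+d\in A$, and $d=0$ is one of them. So each triple is a progression leaving
  $A$ with probability at least $1/12$, and the expected number of such triples
  is at least $20q$. By Chernoff's inequality this number is less than $10q$
  with probability at most $e^{-20q/8}$. As $2^qe^{-20q/8}<\frac12$, with
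  probability more than $\frac12$ every set $A$ is left at least $10q$ times.

  A given triple shares a residue with at most $240q\cdot9/q=2160$ others in
  expectation. By Markov's inequality the expected number of triples that share
  a residue with at least $10^6$ others is at most $240q\cdot2160/10^6<q$. So
  with probability more than $\frac12$ there are at most $2q$ of them.

  Take an outcome with both properties, and delete these at most $2q$ triples as
  well as all triples with $d=0$.
\end{proof}

\begin{definition}[The system of a set of primes] \label{def-primes}
  Let $\mathcal P$ be a non-empty finite set of primes $q\ge11$, and set
  $\Sigma=\sum_{q\in\mathcal P}q$. We regard residues modulo different primes as
  different. For a residue $i$ modulo $q$ let $\theta_i\in[0,1)$ be the
  fractional part of $i/q$.

  The set $B$ consists of $o$, an element $h_i$ for each residue $i$ that occurs
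  in one of the families $F_q$ with $q\in\mathcal P$, and three new elements
  $y,w,y'$ for each member $(i,l,j)$ of one of these families. For each such
  member we impose the four conditions
    \[ (y,o,h_i;2),\qquad(w,o,h_l;1),\qquad(y',o,h_j;2),\qquad
       (y,w,y';\,2+\theta_i+\theta_j-2\theta_l). \]
  The last length is an integer strictly between $0$ and $4$. So we obtain a
  $10^6$-sparse system, whose number $m$ of conditions satisfies
  $4\Sigma\le m\le960\Sigma$.
\end{definition}

\begin{lemma} \label{tree}
  This system is realized in a tree.
\end{lemma}

\begin{proof}
  Start with a point $\pi(o)$. For each element $h_i$ attach to it an interval
  of length $1-\theta_i$ with end point $\pi(h_i)$. For each member $(i,l,j)$ of
  one of the families attach to it an interval of length $\theta_l\ge0$ with end
  point $\pi(w)$. At $\pi(w)$ attach two more intervals, of lengths
  $1+\theta_i-\theta_l$ and $1+\theta_j-\theta_l$, with end points $\pi(y)$ and
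  $\pi(y')$. Then $\pi(y)$, $\pi(w)$ and $\pi(y')$ have distance $1+\theta_i$,
  $\theta_l$ and $1+\theta_j$ from $\pi(o)$, and all four conditions hold.
\end{proof}

\begin{lemma} \label{violate}
  A pseudometric $\rho$ on $B$ with values in $\frac1k\ZZ$ violates at least
  $\sum_{q\in\mathcal P,\,q\nmid k}q$ conditions of this system.
\end{lemma}

\begin{proof}
  Let $q\in\mathcal P$ with $q\nmid k$. For a residue $i$ modulo $q$ set
  $\beta_i=1-\theta_i-\rho(o,h_i)$, where the last term is omitted if $i$ does
  not occur in $F_q$. For $i\ne j$ we have
  $\theta_i-\theta_j\notin\frac1k\ZZ$, so the $q$ numbers $\beta_i$ are
  distinct.

  Assume that $\rho$ satisfies the four conditions of a member $(i,l,j)$ of
  $F_q$. The first three give
    \[ \rho(o,y)=1+\theta_i+\beta_i,\qquad\rho(o,w)=\theta_l+\beta_l,\qquad
       \rho(o,y')=1+\theta_j+\beta_j. \]
  The fourth one and the triangle inequality give
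    \[ \rho(o,y)+\rho(o,y')\le2\rho(o,w)+2+\theta_i+\theta_j-2\theta_l. \]
  Hence $\beta_i+\beta_j\le2\beta_l$.

  Now let $A$ consist of the $\lfloor q/4\rfloor$ residues with the smallest
  values of $\beta$. A progression that leaves $A$ has
  $\beta_i+\beta_j>2\beta_l$, so one of its four conditions is violated. By
  lemma \ref{progressions} \ref{progressions-b} there are at least $q$ such
  members of $F_q$. Summing over $q$ proves the lemma.
\end{proof}

We can now combine these results.

\begin{theorem} \label{primes}
  There are absolute constants $c_0,C_0>0$ with the following property. For
  every non-empty finite set $\mathcal P$ of primes $q\ge11$ with sum $\Sigma$
  there is a graph $G$ of valence at most $C_0$ and genus
  $\Sigma\le g\le C_0\Sigma$ such that
    \[ \gon\sigma_k(G)\ge\gon\Gamma(G)+c_0\,g \]
  whenever the primes in $\mathcal P$ that do not divide $k$ have sum at least
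  $\Sigma/4$.
\end{theorem}

\begin{proof}
  Let $M$ be the integer of lemma \ref{rigid} for $s=10^6$ and
  $\delta=1/32000$. It is an absolute constant. Let $G=G_M$ be the graph of the
  system of definition \ref{def-primes}. The bounds on valence and genus follow
  from remark \ref{genus}. By lemma \ref{tree} and proposition \ref{metric} we
  have $\gon\Gamma(G)\le3m$.

  For $k$ as in the statement, lemma \ref{violate} shows that every pseudometric
  with values in $\frac1k\ZZ$ violates at least $\Sigma/4\ge m/4000$ conditions.
  So proposition \ref{discrete} gives
    \[ \gon\sigma_k(G)\ge3m+\frac m{4000}-\frac m{8000}
       \ge\gon\Gamma(G)+\frac m{8000}. \]
  Since $g\le Cm$ with an absolute constant $C$, the theorem follows.
\end{proof}

\begin{example}
  For a single prime $q\ge11$ we obtain a graph of genus $O(q)$ whose gonality
  exceeds the metric gonality by $c_0\,g$ on all regular subdivisions of order
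  not divisible by $q$. As $c_0$ does not depend on $q$, this already answers
  the question of the introduction.
\end{example}

To exclude a longer range of orders we use many primes at once.

\begin{corollary}[Failure of the approximate subdivision conjecture]
    \label{main}
  There are a constant $c>0$ and graphs $G$ of uniformly bounded valence and
  arbitrarily large genus $g$ such that
    \[ \gon\sigma_k(G)\ge\gon\Gamma(G)+cg
       \qquad\text{for all $1\le k\le\exp\big(c\sqrt{g\log g}\,\big)$.} \]
  The graphs can be chosen to be simple and bipartite.
\end{corollary}

\begin{proof}
  For large $Q$ apply theorem \ref{primes} to the set $\mathcal P$ of all primes
  in $(Q/2,Q]$. By the prime number theorem
  $|\mathcal P|=(\frac12+o(1))\,Q/\log Q$. Hence $g$ is of order $Q^2/\log Q$,
  and $Q$ is of order $\sqrt{g\log g}$.

  If $k\le e^{Q/8}$, then at most
  $\log k/\log(Q/2)\le(\frac18+o(1))\,Q/\log Q$ primes of $\mathcal P$ divide
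  $k$. For large $Q$ this is less than half of them. The others then have sum at
  least $\frac12|\mathcal P|\cdot\frac Q2\ge\Sigma/4$, so the inequality of
  theorem \ref{primes} holds. This proves the first statement for a sufficiently
  small $c\le c_0$.

  Finally, $\sigma_2(G)$ is simple and bipartite, and has the same genus and
  metric gonality as $G$. It can be used in place of $G$, since
  $\sigma_k(\sigma_2(G))=\sigma_{2k}(G)$ and the numbers $k$ and $2k$ are
  divisible by the same primes of $\mathcal P$.
\end{proof}

\end{document}
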